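\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{{\bf V}}
\newcommand{\Ab}{{\bf Ab}}
\newcommand{\PP}{{\bf P}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\bf m}}
\newcommand{\Ring}{{\mathbb R}{\rm ing}}
\newcommand{\Mod}{{\mathbb M}{\rm od}}
\newcommand{\ap}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ob}{Ob}

\title{Enough bimodules:\\ embedding and completeness theorems\\ for the double category of rings}
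\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every small closed abelian monoidal category with enough flat objects is shown
to embed, fully and exactly, in the bimodules over a ring, preserving the tensor
product and both internal homs. The ring can be taken coherent and the bimodules
finitely presented on each side. The embedding extends to double categories.
When the unit is projective and there are enough internal projectives, it also
preserves Tor and Ext. As a consequence, a universal statement about these
operations holds for all rings and bimodules if and only if it can be proved
from a finite list of first-order axioms.
\end{abstract}

\tableofcontents

\section*{Introduction}

Par\'e introduced retrocells in \cite{Par23} to make the two hom bimodules
functorial on the double category $\Ring$ of rings, homomorphisms and bimodules,
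and he abstracted from this example a notion of closed double category. Behind
that work is the proposal, made in \cite{Par21}, that rings and modules be studied
through $\Ring$. One would then like to know how much of $\Ring$ the abstraction
captures. Do bimodules obey laws that the categorical axioms miss? May one reason in
an abstract closed category as if its objects were bimodules?

For kernels and cokernels alone, such questions are answered by the Freyd--Mitchell
theorem \cite{Fre64, Mit64}. For tensor products, Ph\`ung H\^o Hai \cite{Hai02}
obtained a right exact monoidal embedding into bimodules when $\otimes$ is exact,
and an exact one when all objects have duals. Albert, Dubut and Goubault
\cite{ADG26} have recently represented certain closed, locally abelian double
categories by bimodules. Theirs is a Gabriel type theorem: it assumes local
cocompleteness, and that a unit object is a compact projective generator.

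The difficulty in the general case lies with the homs. $\Hom_R(M,N)$ consists
of \emph{all} linear maps, so a functor which preserves it must leave no room for
unintended ones. This is a second-order condition, and over a fixed ring it
involves real set theory. For abelian groups the implication
$$
\Ext^1(M,\Z)=0 \quad\Longrightarrow\quad \Ext^1(M,N)=0
$$
is Whitehead's problem, which is independent of ZFC \cite{She74}.

We show that the difficulty disappears when the ring is allowed to vary.
There are three main results. The first is a Freyd--Mitchell theorem for
closed categories (Theorem \ref{Main}). It applies, for instance, to sheaves
of modules with their tensor product and sheaf hom, and it has a version for
double categories which is bijective on cells and retrocells (Theorem \ref{Double}).
The second says that arbitrary rings and bimodules, however large, can be replaced by
coherent rings and finitely presented bimodules without disturbing maps, exactness,
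$\otimes$, $\Hom$, $\Tor$ or $\Ext$ (Corollary \ref{Self}). The third is
a completeness theorem: the universal statements about these operations which are
true in $\Ring$ are just the consequences of finitely many axioms (Theorem
\ref{Complete}). In particular, forcing cannot change the truth of any of them.

Sections 1 and 2 set up the notation and reduce the problem to the construction
of suitable graded categories.

In Section 3 we adjoin generic elements, on which a linear map can be tested. They
play the role of the witnesses in Andr\'eka and Mikul\'as's representation of residuated
semigroups by relations \cite{AM94}. We adjoin them at every rational time, in
the manner of Ehrenfeucht and Mostowski \cite{EM56}.

Section 4 contains the main idea. The generic elements of all times are collected into
one column of an infinite matrix, and matrices are multiplied by integrating against
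the Euler characteristic, as in the Delannoy category of Harman, Snowden and Snyder
\cite{HS22, HSS22}. This turns a direct limit of projective modules into a finitely
presented module. Section 5 extracts a coherent ring, and Section 6 treats $\Tor$ and $\Ext$.

Up to that point we use projective objects. Section 7 shows that flat ones suffice
for everything but the assertions on $\Tor$ and $\Ext$. The completeness theorem
is proved in Section 8.

\section{Bases}

A monoidal category $(\V,\otimes,I)$ is \emph{closed} if there are natural
bijections
$$
\V(Y,X\obslash Z)\cong \V(X\otimes Y,Z)\cong \V(X,Z\oslash Y).
$$
The notation is that of \cite{Par23}. For bimodules, $X\obslash Z$ consists of the left
linear maps and $Z\oslash Y$ of the right linear ones. No symmetry is assumed, and we take
$\otimes$ to be strict whenever convenient. Reversing $\otimes$ gives every notion
below a \emph{mirror image}.

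\begin{definition}
Let $\V$ be abelian and closed. An object $P$ is \emph{left flat} if $(-)\otimes P$ is exact,
and \emph{left projective} if in addition $P\obslash(-)$ is exact. The mirror
notions are \emph{right flat} and \emph{right projective}.

A \emph{base} is a small closed abelian monoidal category in which each object is a quotient
of a left flat object and also of a right flat one. It is a \emph{projective base} if each object
is a quotient of a left projective and also of a right projective, and $\V(I,-)$ is exact.
\end{definition}

\begin{example}\label{Examples}
Let $\lambda$ be an uncountable strong limit cardinal. A skeleton $\Ab_\lambda$ of the abelian groups of
cardinality less than $\lambda$ is a projective base.

More generally, let $J$ be a set
with $|J|$ less than the cofinality of $\lambda$. The $J\times J$ matrices of objects of $\Ab_\lambda$
form a projective base under matrix multiplication. Here
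$(M\obslash N)_{jk}=\prod_i\Hom(M_{ij},N_{ik})$, and a matrix of free groups is left and right projective.

Small rigid abelian monoidal categories are bases. The sheaves of modules on any commutatively
ringed site satisfy all the conditions for a base except smallness. That is harmless,
as any set of them lies in a small full subcategory closed under the operations and
under a choice of flat covers.
\end{example}

Recall that a ring is left coherent if its finitely generated left ideals are finitely
presented. The finitely presented left modules are then closed under kernels. By
\emph{coherent} we mean left and right coherent.

\begin{definition}
A \emph{representation} of a base $\V$ over a ring $\Lambda$ is a full, faithful, exact, strong monoidal
functor $F$ from $\V$ to $\Lambda$-$\Lambda$ bimodules for which the canonical maps
$$
F(X\obslash Z)\to FX\obslash_\Lambda FZ,\qquad F(Z\oslash Y)\to FZ\oslash_\Lambda FY
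$$
are isomorphisms. It is \emph{coherent} if $\Lambda$ is coherent and every $FX$ is
finitely presented as a left module and as a right module.
\end{definition}

The monoids, homomorphisms and bimodules in $\V$ form a closed double category $\Mod\V$
with companions and conjoints (see \cite{Shu08}). A vertical arrow from $R$ to $S$ is an
$S$-$R$ bimodule, $\otimes_R$ is the usual coequalizer, and $M\obslash_R N$ is the equalizer of the two maps
$M\obslash N\to (R\otimes M)\obslash N$. Thus $\Ring$ is $\Mod\Ab$. A \emph{retrocell}
with top $f$, bottom $g$ and sides $v$, $w$ is a globular cell
$w\bullet f_*\to g_*\bullet v$, where $f_*$ is the companion of $f$ \cite{Par23}.

\begin{proposition}\label{ModF}
A representation $F$ induces a pseudo double functor $F\colon\Mod\V\to\Ring$. It is faithful on
horizontal arrows, bijective on cells and on retrocells with any given boundary,
exact on each category of bimodules, and it preserves both homs. If $F$ is coherent, each
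ring $FR$ is coherent and each bimodule $FM$ is finitely presented on both sides.
\end{proposition}

\begin{proof}
A monoid $R$ goes to a ring $FR$ with a homomorphism $\Lambda\to FR$, and bimodules go to bimodules.
Being exact, $F$ preserves the coequalizers and equalizers which define the relative
tensors and homs. A cell of $\Ring$ over $Ff$ and $Fg$ is in particular
a map of $\Lambda$-$\Lambda$ bimodules. So it comes from a unique arrow of $\V$, and this arrow is equivariant
because $F$ is faithful. Companions are preserved, so the claim on retrocells follows.

If $F$ is coherent, a left $FR$-linear map $(FR)^n\to FM$ is a map between finitely presented
$\Lambda$-modules. Its kernel is finitely generated over $\Lambda$, hence over $FR$. Taking the map
surjective shows that $FM$ is finitely presented, and taking $M=R$ shows that $FR$ is left coherent.
The other side is the same.
\end{proof}

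\section{Graded categories}

We shall build rings from categories, adding objects as they are needed. The following
notion is an additive, covariant form of Wood's large $\V$-categories \cite{Woo76}.

\begin{definition}
A \emph{graded category} $\C$ consists of a set of objects, additive functors
$\C_{ij}\colon\V\to\Ab$, natural biadditive products
$$
\C_{ij}(X)\times\C_{jk}(Y)\to\C_{ik}(X\otimes Y),\qquad (u,v)\mapsto uv,
$$
and elements $1_i\in\C_{ii}(I)$, satisfying the associative and unit laws. It is \emph{exact} if all the
$\C_{ij}$ are. A \emph{graded ring} is a graded category with one object. An \emph{embedding} is a
structure preserving map which is injective on objects and bijective on each $\C_{ij}(X)$.
\end{definition}

We think of $i$ as a row index and $j$ as a column index. The mirror image
interchanges them. The elements of degree $I$ form a preadditive category $\C(I)$, and each $\C(X)$
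is a bimodule over it.

For $u\in\C_{ij}(X)$ and $h\in\C_{jk}(X\obslash Z)$, let $u\ap h\in\C_{ik}(Z)$ be the image of $uh$
under evaluation $X\otimes(X\obslash Z)\to Z$. For $y\colon I\to Y$, write $y1_i$ for
$\C_{ii}(y)(1_i)$. A family $z_i\in\C_{ii}(Y)$ is \emph{central} if $z_ir=rz_j$ for all $r\in\C_{ij}(I)$.

\begin{definition}
$\C$ is \emph{strong} if the products induce isomorphisms
$\C(X)\otimes_{\C(I)}\C(Y)\to\C(X\otimes Y)$. It is \emph{closed} if the maps
$$
\C_{jk}(X\obslash Z)\to\Hom_{\C(I)}(\C_{-j}(X),\C_{-k}(Z)),\qquad h\mapsto(-)\ap h,
$$
and their mirror images are bijective. It has \emph{trivial centre} if each central family of degree
$Y$ is $(y1_i)$ for a unique $y\colon I\to Y$.
\end{definition}

\begin{lemma}\label{Full}
If $\C$ is closed and has trivial centre, then $X\mapsto\C(X)$ is a full and faithful
functor from $\V$ to $\C(I)$-bimodules.
\end{lemma}

\begin{proof}
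A family of left linear maps $\C_{-j}(X)\to\C_{-j}(Z)$ is given by unique elements
$h_j\in\C_{jj}(X\obslash Z)$. It is right linear exactly when $(h_j)$ is central, that is, when it
comes from an arrow $I\to X\obslash Z$. If this arrow is the transpose of $f\colon X\to Z$, then
$u\ap h_j=\C(f)(u)$.
\end{proof}

So an exact, strong, closed graded ring with trivial centre is a representation.

\section{Generic elements}

In this section and the next three, $\V$ is a projective base.

Let $\C_0$ be the graded ring $\V(I,-)$, and call its object $o$. We work in the category of
exact graded categories containing $\C_0$, with the embeddings which are the identity on
$\C_0$. We define three endofunctors of this category, each with a natural embedding from the identity.

The first freely adjoins tensors, in the sense of enriched category theory. The objects of $L\C$ are
pairs $(P,j)$, with $P$ left projective and $j$ in $\C$, and
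$$
(L\C)_{(P,j),(P',k)}(Z)=\C_{jk}\bigl(P\obslash(Z\otimes P')\bigr).
$$
This is exact in $Z$. The product is that of $\C$ followed by the arrow
$$
\bigl(P\obslash(Z\otimes P')\bigr)\otimes\bigl(P'\obslash(Z'\otimes P'')\bigr)\to P\obslash(Z\otimes Z'\otimes P'')
$$
whose transpose evaluates twice. The units come from $I\to P\obslash P$. The two bracketings of
a triple product agree, since both transposes evaluate three times. We identify $j$ with $(I,j)$.

The arrow $I\to P\obslash P$ also gives an element
$$
x\in(L\C)_{(P,j),j}(P)=\C_{jj}(P\obslash P),
$$
which we call \emph{generic}. For $k$ in $\C$ the maps
\begin{align}
(L\C)_{k,(P,j)}(Y)&\to\C_{kj}(Y\otimes P), & r&\mapsto rx,\label{G1}\\
\C_{jk}(P\obslash Z)&\to(L\C)_{(P,j),k}(Z), & h&\mapsto x\ap h\label{G2}
\end{align}
are bijective. In fact they are identities, by the triangle laws for $P\otimes(-)\dashv P\obslash(-)$.

The second endofunctor, $L'$, is the mirror image of $L$.

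The third controls the centre. $K\C$ is obtained by adjoining an object $j^\flat$ for each $j$ in $\C$, with
$$
(K\C)_{j^\flat j^\flat}=\V(I,-),\qquad (K\C)_{kj^\flat}=\C_{kj}\oplus\C_{ko}\quad(k\mbox{ in }\C),
$$
and all other new functors zero. On $(K\C)_{kj^\flat}$, $\C$ acts by left multiplication and
$y\colon I\to Y$ acts by right multiplication by $y1$.
A central family $z$ of $K\C$ commutes with $(1_j,0)$ and $(0,1_o)$, so
\begin{equation}\label{Cent}
z_j=z_{j^\flat}1_j=z_o1_j\qquad(j\mbox{ in }\C).
\end{equation}

Put $T=KL'L$, with its natural embedding $\eta\colon 1\to T$. Then $T\C$ contains generic
elements of both kinds for the objects of $\C$. The new objects need generic elements too, and
\eqref{G2} may fail when $k$ is new. So we iterate, and we do it along the rationals.

For a finite set $S\subset\Q$ let $\D_S=T^{|S|}\C_0$. The factors $T$ are labelled by the elements of $S$,
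the largest outermost. If $m\notin S$, with $a$ elements of $S$ above it and $b$ below, we have the embedding
$$
T^a\eta T^b\colon\D_S\to\D_{S\cup\{m\}}.
$$
Insertions at two different places commute, by naturality of $\eta$, so these embeddings form a directed system.
Let $\D$ be its union. It is exact, and by \eqref{Cent} it has trivial centre.

Let $\Gamma$ be the group of order preserving bijections of $\Q$, and $\Gamma_S$ the subgroup fixing $S$ pointwise.
The embeddings depend only on relative order, so the identity maps $\D_S\to\D_{\gamma S}$ define an action
of $\Gamma$ on $\D$. \emph{The subgroup $\Gamma_S$ acts trivially on $\D_S$.}

Write $m>S$ if $m$ exceeds every element of $S$. Fix a left projective $P$. If $j$ is in $\D_S$ and $m>S$,
then $\D_{S\cup\{m\}}=T\D_S$ contains the object $(P,j)$ and its generic element. We call these
$j_m$ and $x_m$. They do not depend on $S$, for if $S\subset S'$ and $m>S'$, the embedding
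$\D_{S\cup\{m\}}\to\D_{S'\cup\{m\}}$ is $T$ applied to $\D_S\to\D_{S'}$. They are
$\Gamma$-equivariant in the pair $(j,m)$. Now \eqref{G1} and \eqref{G2} give the following.

\begin{proposition}\label{Generic}
If $j$ and $k$ are in $\D_S$ and $m>S$, then
$$
(-)x_m\colon\D_{kj_m}(Y)\to\D_{kj}(Y\otimes P),\qquad
x_m\ap(-)\colon\D_{jk}(P\obslash Z)\to\D_{j_mk}(Z)
$$
are bijective.
\end{proposition}

In particular, for $m'>m>S$ there is a unique $r_{mm'}\in\D_{j_mj_{m'}}(I)$ with $r_{mm'}x_{m'}=x_m$.
Put $r_{mm}=1$. By uniqueness these elements are equivariant and satisfy $r_{mm'}r_{m'm''}=r_{mm''}$.

\section{Euler matrices}

Proposition \ref{Generic} says that the module $\D_{-j}(P)$ is the direct limit of the
projectives $\D_{-j_m}(I)$. We want it to be finitely presented, so we would like a single
object which is both the sum and the product of all the $j_m$. Euler integration
\cite{Vir88, Sch91} provides a substitute.

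Let $G$ be an abelian group. A function $u\colon\Q^N\to G$ is \emph{constructible} if it is
$\Gamma_A$-invariant for some finite $A$. There are only finitely many $\Gamma_A$-orbits $O$ in
$\Q^N$. Let $\dim O$ be the number of distinct coordinates outside $A$ of a point of $O$, and put
$$
\int u=\sum_O(-1)^{\dim O}u(O).
$$
So a point has measure $1$ and a nonempty open interval, bounded or not, has measure $-1$.
We integrate over a subset by extending by zero.

\begin{lemma}\label{Fubini}
The integral does not depend on $A$. It is $\Gamma$-invariant, commutes with homomorphisms
$G\to G'$, and can be computed one variable at a time, in any order.
\end{lemma}

\begin{proof}
Fix $t\in\Q^{N-1}$. The elements of $A$ and the coordinates of $t$ cut $\Q$ into points and open intervals. These
correspond to the orbits in $\Q^N$ lying over the orbit of $t$. A point leaves the dimension
unchanged and an interval raises it by one. Hence the sum is the iterated integral. In one variable
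it is independent of $A$, since a new point replaces an interval by two intervals and a point,
and $-1=-2+1$. Independence in general follows by induction. The remaining claims are
clear from the formula.
\end{proof}

From now on a tuple of rationals will also stand for its set of coordinates.

\begin{definition}
A \emph{family} $a$ consists of a $\Gamma$-invariant subset $\Omega_a$ of some $\Q^N$ and a $\Gamma$-equivariant
function $a\colon\Omega_a\to\Ob\D$ such that $a(s)$ is in $\D_s$. For families $a$ and $b$, let $\E_{ab}(Y)$ be
the group of matrices
$$
f(s;t)\in\D_{a(s)b(t)}(Y)\qquad(s\in\Omega_a,\ t\in\Omega_b)
$$
which are $\Gamma_A$-equivariant for some finite $A$. The product of $f\in\E_{ab}(Y)$ and $g\in\E_{bc}(Y')$ is
$$
(fg)(s;u)=\int_{\Omega_b}f(s;t)\,g(t;u)\,dt.
$$
\end{definition}

With scalar entries this is the matrix product of \cite{HS22, HSS22}. It makes sense here because
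the integrand takes its values in the fixed group $\D_{a(s)c(u)}(Y\otimes Y')$. The subgroup
$\Gamma_{A\cup s\cup u}$ acts trivially on that group, so equivariance makes the integrand constructible.

\begin{proposition}
$\E$ is an exact graded category with trivial centre.
\end{proposition}

\begin{proof}
By Lemma \ref{Fubini}, $fg$ is equivariant and both bracketings of a triple product are the same double
integral. Identity matrices are units because a point has measure $1$.

The stabilizer of $(s,t)$ acts trivially on $\D_{a(s)b(t)}(Y)$. So the $\Gamma_A$-equivariant matrices form
the product of these groups over a set of orbit representatives. This is exact in $Y$, and so is the directed
union over $A$.

Any matrix with just one nonzero entry belongs to $\E$. Let $z$ be a central family. Commuting with such
matrices forces each $z_a$ to be diagonal, and gives $z_a(s;s)r=rz_b(t;t)$ for all
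$r\in\D_{a(s)b(t)}(I)$. Taking $r=1$ shows that $z_a(s;s)$ depends only on the object $a(s)$. Every object $j$ of
$\D$ occurs in a family: if $j$ is in $\D_s$, put $a(\gamma s)=\gamma j$ on the orbit of $s$. So central
families of $\E$ are the same as those of $\D$.
\end{proof}

\begin{theorem}\label{Res}
For every family $a$ and left projective $P$ there are families $a_0,a_1,\dots$ and elements
$x\in\E_{a_0a}(P)$, $d_p\in\E_{a_pa_{p-1}}(I)$ such that, for all $b$, $Y$ and $Z$, the sequences
\begin{gather}
\cdots\xrightarrow{(-)d_2}\E_{ba_1}(Y)\xrightarrow{(-)d_1}\E_{ba_0}(Y)\xrightarrow{(-)x}\E_{ba}(Y\otimes P)\to0,\label{A}\\
0\to\E_{ab}(P\obslash Z)\xrightarrow{x\ap(-)}\E_{a_0b}(Z)\xrightarrow{d_1(-)}\E_{a_1b}(Z)\xrightarrow{d_2(-)}\cdots\label{B}
\end{gather}
are exact. The mirror statement holds for right projectives.
\end{theorem}

\begin{proof}
Let $\Omega_{a_p}$ consist of the pairs $(s,\m)$ with $s\in\Omega_a$ and $\m=(m_0,\dots,m_p)$, where each $m_q>s$.
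No order is imposed on the $m_q$. Put
$$
a_p(s,\m)=a(s)_{\min\m}.
$$
Let $\m^q$ be $\m$ with $m_q$ omitted. We define $\Gamma$-equivariant matrices $x$ and
$\partial_q\in\E_{a_pa_{p-1}}(I)$, for $p\geq 1$ and $0\leq q\leq p$, by
$$
x(s,m_0;s)=x_{m_0},\qquad \partial_q(s,\m;s,\m^q)=r_{\min\m,\,\min\m^q},
$$
all other entries being zero. Put $d_p=\sum_q(-1)^q\partial_q$. The matrices $x$ and $\partial_q$ have at most one
nonzero entry in each row, so they multiply in the ordinary way. The equations for the $r_{mm'}$ therefore give
the usual face identities, and $d_{p+1}d_p=0$, $d_1x=0$.

We show that both complexes are contractible. To include the end terms we allow $p=-1$, with $\m$
empty and $\min\m=\infty$, and we regard the map given by $x$ as a face $\partial_0$. By $(n,\m)$ we mean $\m$ with
$n$ put in front.

Consider \eqref{A}. Given $t\in\Omega_b$ and $s\in\Omega_a$, put $k=b(t)$, $j=a(s)$, and
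$$
M_m=\D_{kj_m}(Y)\quad(m>s),\qquad M_\infty=\D_{kj}(Y\otimes P).
$$
Right multiplication by $r_{mm'}$ and $x_m$ gives a transitive system of maps $\rho\colon M_m\to M_{m'}$ for
$m\leq m'\leq\infty$. By Proposition \ref{Generic} they are bijective when $m>s\cup t$. Hence
\begin{equation}\label{Rho}
\rho\colon M_{\min(n,\m)}\to M_{\min\m}\quad\mbox{is bijective for all $\m$ and all }n>s\cup t.
\end{equation}
Indeed it is an identity if $\min\m\leq n$, and otherwise its domain is $M_n$.

An element $f$ of the $p$-th term of \eqref{A} has entries $f(t;s,\m)\in M_{\min\m}$. We leave
$t$ and $s$ out of the notation. By Lemma \ref{Fubini},
$$
(f\partial_q)(\m)=\int_{n'>s}\rho f(m_0,\dots,m_{q-1},n',m_q,\dots,m_{p-1})\,dn'.
$$
Using \eqref{Rho}, define an element $Hf$ of the next term by
$$
(Hf)(n,\m)=\begin{cases}-\rho^{-1}f(\m)&\mbox{if }n>s\cup t,\\ 0&\mbox{otherwise.}\end{cases}
$$
No choices were made, so $Hf$ is $\Gamma_A$-equivariant in $(t,s,n,\m)$ whenever $f$ is $\Gamma_A$-equivariant.
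The $n>s\cup t$ form an open interval, of measure $-1$, so
$$
((Hf)\partial_0)(\m)=-\int_{n>s\cup t}f(\m)\,dn=f(\m).
$$
Also $(Hf)\partial_{q+1}=H(f\partial_q)$. At $(n,\m)$ both sides vanish unless $n>s\cup t$. In that case they are
integrals over $n'$, and the integrands agree because the square
$$
\begin{array}{ccc}
M_{\min(n,n',\m)}&\xrightarrow{\ \cong\ }&M_{\min(n',\m)}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
M_{\min(n,\m)}&\xrightarrow{\ \cong\ }&M_{\min\m}
\end{array}
$$
commutes. Taking alternating sums shows that $H$ is a contracting homotopy.

For \eqref{B}, put $N_m=\D_{j_mk}(Z)$ and $N_\infty=\D_{jk}(P\obslash Z)$. The maps
$r_{mm'}(-)$ and $x_m\ap(-)$ form a transitive system $\sigma\colon N_{m'}\to N_m$. As before,
$\sigma\colon N_{\min\m}\to N_{\min(n,\m)}$ is bijective for $n>s\cup t$. An element $g$ of the complex has entries
$g(\m)\in N_{\min\m}$, and $(\partial_qg)(\m)=\sigma g(\m^q)$. Define
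$$
(Hg)(\m)=-\int_{n>s\cup t}\sigma^{-1}g(n,\m)\,dn.
$$
If $g$ is $\Gamma_A$-equivariant, the integrand is $\Gamma_{A\cup s\cup t\cup\m}$-invariant and $Hg$ is
$\Gamma_A$-equivariant. We have $H\partial_0=1$ because the interval has measure $-1$, and
$H\partial_{q+1}=\partial_qH$ by transitivity of $\sigma$. So \eqref{B} is contractible too.

For the mirror statement, use the generic elements supplied by $L'$.
\end{proof}

\section{Coherent rings}

It remains to pass from many objects to one. Ordinary infinite matrices will do
this, and they give coherence as well.

Let $F$ be a graded ring and $\Lambda=F(I)$. Say that $F$ is \emph{resolved} if for each left projective $P$ there are
idempotents $e_0,e_1,\dots$ of $\Lambda$ and elements $x\in e_0F(P)$, $d_p\in e_p\Lambda e_{p-1}$ which give exact sequences
\begin{gather}
\cdots\to F(Y)e_1\to F(Y)e_0\to F(Y\otimes P)\to0,\label{A1}\\
0\to F(P\obslash Z)\to e_0F(Z)\to e_1F(Z)\to\cdots\label{B1}
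\end{gather}
for all $Y$ and $Z$, with maps as in Theorem \ref{Res}, and if the mirror condition holds for right projectives.

\begin{proposition}\label{Coh}
There is an exact, resolved graded ring $F$ with trivial centre such that $\Lambda=F(I)$ is coherent. If $\V$ is countable,
all the $F(X)$ can be taken countable.
\end{proposition}

\begin{proof}
Choose an infinite set $J$ at least as large as $\Ob\E$, and let $\Xi=\Ob\E\times J$. Let $F_0(Y)$ consist of the
row-finite $\Xi\times\Xi$ matrices whose entry at $((a,\alpha),(b,\beta))$ lies in $\E_{ab}(Y)$. This is an exact graded ring.
Commuting with matrices having one nonzero entry shows that its centre is trivial.

Choose an injection $c\colon\Xi\to J$. Given $P$ and $\xi=(a,\alpha)$, put $\xi_p=(a_p,c(\xi))$, with $a_p$ as in
Theorem \ref{Res}. Then $\xi\mapsto\xi_p$ is injective. Let $e_p$ be the diagonal idempotent supported
on its image. Assemble the elements $x$ and $d_p$ of Theorem \ref{Res} into matrices, by putting them at the places
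$(\xi_0,\xi)$ and $(\xi_p,\xi_{p-1})$. Then \eqref{A1} and \eqref{B1} are products of direct sums of sequences of the form
\eqref{A} and \eqref{B}, so they are exact. The same goes for right projectives. Thus $F_0$ is resolved.

Given $F_n$, put $\Lambda_n=F_n(I)$ and choose an infinite set $J_n$ at least as large as $\Lambda_n$. Let $F_{n+1}$ consist
of the $J_n\times J_n$ matrices over $F_n$ which are row-finite if $n$ is even, and column-finite if $n$ is odd.
Embed $F_n$ in $F_{n+1}$ as scalar matrices, and let $F$ be the union. At each step a sequence such as \eqref{A1}
is replaced by a product of sums of copies of itself. So $F$ is exact, and it is resolved by the same elements as $F_0$.
Each $F_n$ has trivial centre, hence so has $F$.

Let $v\in\Lambda^l$ be a column, and choose an even $n$ with $v\in\Lambda_n^l$. Let $N$ be the set of rows $u\in\Lambda_n^l$
with $uv=0$. A solution of $uv=0$ in $\Lambda_{n+1}^l$ is a row-finite matrix with entries in $N$. Such matrices have
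at most $|J_n|$ possible rows, so there is one of them, $U$, in which every possible row occurs. Any other is then $wU$,
where $w\in\Lambda_{n+1}$ has a single $1$ in each row. So
$$
\Lambda_{n+1}\xrightarrow{(-)U}\Lambda_{n+1}^l\xrightarrow{(-)v}\Lambda_{n+1}
$$
is exact. As above, it stays exact at all later stages and in the union. Hence $\Lambda$ is left coherent.
The odd $n$ give right coherence.

Finally, let $\V$ be countable. View $F$ as a structure with a sort for each $X$, with its additions, products and maps
$F(f)$, and with constants for $1$ and all the resolving elements. Take a countable elementary substructure.
All the properties in question pass to it, coherence in the form just proved. For the centre, note that the
substructure contains every $y1$, and that its central elements are central in $F$.
\end{proof}

\begin{theorem}\label{Proj}
Every projective base $\V$ has a coherent representation $F$, over a ring $\Lambda$ which is countable
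if $\V$ is, such that
$$
\Tor_n^\Lambda(FY,FP)=0=\Ext^n_\Lambda(FP,FZ)\qquad(n>0)
$$
for all $Y$, $Z$ and all left projective $P$. Here $\Ext$ is taken in left modules. The mirror statement holds for
right projectives.
\end{theorem}

\begin{proof}
Take $F$ from Proposition \ref{Coh}, and let $P$ be left projective. With $Y=I$, \eqref{A1} is a resolution
$\Lambda e_\bullet$ of $FP$ by finitely generated projective left modules. Since
$$
FY\otimes_\Lambda\Lambda e_\bullet=F(Y)e_\bullet\qquad\mbox{and}\qquad\Hom_\Lambda(\Lambda e_\bullet,FZ)=e_\bullet F(Z),
$$
the sequences \eqref{A1} and \eqref{B1} give the vanishing. They also show that the canonical maps
$$
FY\otimes_\Lambda FX\to F(Y\otimes X),\qquad F(X\obslash Z)\to FX\obslash_\Lambda FZ
$$
are isomorphisms for $X=P$.

An arbitrary $X$ is the cokernel of a map of left projectives, and $F$ is exact. So $FX$ is finitely presented on the left.
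As functors of $X$, both sides of the first map preserve cokernels, and both sides of the second take cokernels to kernels.
So the two maps are isomorphisms for all $X$. The mirror argument deals with the right side, and $F$ is full and
faithful by Lemma \ref{Full}.
\end{proof}

The construction does not really need kernels and cokernels.

\begin{theorem}\label{Add}
Every small preadditive closed monoidal category has a full and faithful strong monoidal functor, preserving both homs,
into the bimodules over a coherent ring which are finitely presented on each side. All higher $\Tor$
and one-sided $\Ext$ groups between its values vanish.
\end{theorem}

\begin{proof}
Repeat Sections 3 to 5, letting $P$ range over all objects. The hypotheses on $P$ and $I$ served only to
keep the functors $\C_{ij}$ exact. This was not used in proving that \eqref{A}, \eqref{B}, \eqref{A1} and \eqref{B1}
are exact. It was needed only to pass from $P$ to an arbitrary $X$, a step which is now unnecessary.
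\end{proof}

Any small closed monoidal category embeds faithfully in a preadditive one, by taking free abelian groups on its hom sets.
So Lambek's calculus \cite{Lam69} is complete for bimodules at the level of proofs: two parallel arrows of a free
closed monoidal category are equal if they agree under every interpretation in bimodules.

\section{Tor and Ext}

Let $R$ be a monoid in the projective base $\V$. Call a left $R$-module \emph{free} if it is $R\otimes P$ with $P$
left projective. Left projectives are closed under $\oplus$ and $\otimes$, and every module is a quotient of a free one.

Let $M$ be an $R$-$S$ bimodule, $N$ an $R$-$T$ bimodule and $N'$ a $T$-$R$ bimodule. Choose a resolution
$G\to M$ by free left $R$-modules and put
$$
\Ext^n_R(M,N)=H^n(G\obslash_RN),\qquad\Tor_n^R(N',M)=H_n(N'\otimes_RG).
$$
These are objects of $\V$ on which $T$ acts.

The action of $S$ takes a little more care, as $S$ need not act on $G$. Choose an epimorphism $\pi\colon U\to S$
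with $U$ left projective. Then $G\otimes U$ is a free resolution of $M\otimes U$. Pull $G\to M$ back along
$G\otimes U\to M\otimes U\to M$, and resolve the resulting complex by free modules. This gives another free
resolution $G'$ of $M\otimes U$, with chain maps
$$
G\otimes U\longleftarrow G'\longrightarrow G
$$
lying over the identity and over the action. By the exactness of $U\obslash(-)$ and $(-)\otimes U$, they induce
\begin{equation}\label{Act}
\begin{gathered}
\Ext^n_R(M,N)\longrightarrow H^n(G'\obslash_RN)\longleftarrow U\obslash\Ext^n_R(M,N),\\
\Tor^R_n(N',M)\otimes U\longleftarrow H_n(N'\otimes_RG')\longrightarrow\Tor^R_n(N',M).
\end{gathered}
\end{equation}

\begin{theorem}\label{Derived}
The backward arrows in \eqref{Act} are invertible, and the resulting actions of $U$ descend to $S$. They make
$\Ext^n_R(M,N)$ and $\Tor_n^R(N',M)$ into bimodules, independent of the choices up to isomorphism.
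For $F$ as in Theorem \ref{Proj} there are isomorphisms of bimodules
$$
F\Ext_R^n(M,N)\cong\Ext^n_{FR}(FM,FN),\qquad F\Tor^R_n(N',M)\cong\Tor_n^{FR}(FN',FM).
$$
The mirror statement holds for right modules.
\end{theorem}

\begin{proof}
The groups $\Tor_n^\Lambda(FR,FP)$ vanish for $n>0$. So $FR\otimes_\Lambda(-)$ takes a projective resolution of $FP$ to one of
$F(R\otimes P)$. Hence, for $n>0$,
\begin{gather*}
\Ext^n_{FR}(F(R\otimes P),FN)=\Ext^n_\Lambda(FP,FN)=0,\\
\Tor_n^{FR}(FN',F(R\otimes P))=\Tor_n^\Lambda(FN',FP)=0.
\end{gather*}
Thus $FG$ is a resolution of $FM$ by acyclic modules. With Proposition \ref{ModF} this gives the two isomorphisms,
compatibly with the actions of $FT$. The same applies to $G'$ and $G\otimes U$. So $F$ inverts the backward arrows,
and they are therefore invertible.

For $u\in FU$, multiplication by $u$ is a left $FR$-linear chain map $FG\to F(G\otimes U)$. It induces evaluation at $u$ on
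$\Ext$ and $(-)\otimes u$ on $\Tor$. The composite $FM\to F(M\otimes U)\to FM$ is right multiplication by $F\pi(u)$.
So, after applying $F$, the action of $u$ given by \eqref{Act} is the usual action of $F\pi(u)\in FS$.
Since $F$ is exact, full and faithful, the remaining assertions follow from the same assertions for rings.
\end{proof}

For $\V=\Ab_\lambda$ these are the ordinary $\Tor$ and $\Ext$, as we may take $P$ and $U$ free abelian.
Any set of rings and bimodules lies, up to isomorphism, in some $\Mod\Ab_\lambda$. So we get a result about $\Ring$ itself.

\begin{corollary}\label{Self}
Every small sub-double category of $\Ring$ maps to coherent rings and bimodules finitely presented on each side,
by a pseudo double functor which is faithful on homomorphisms, full and faithful on cells and retrocells,
preserves and reflects exactness, and preserves both homs and all the bimodules $\Tor_n$ and $\Ext^n$.
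\end{corollary}

Here cells, retrocells and the operations are those of the ambient $\Ring$.

\begin{example}
Let $\V$ be the vector spaces of dimension less than $\lambda$ over a countable field, and $X$ one of
countably infinite dimension. Then $M=FX$ is a finitely presented module over a coherent ring $\Lambda$, with
$\Ext^n_\Lambda(M,M\oplus\Lambda)=0$ for all $n>0$. The map from $M$ to its double dual is injective but not surjective, as
this is so for $X$. In particular $M$ is not projective. Also $M\cong M\oplus M\neq0$, which shows that
``coherent'' cannot be improved to ``noetherian''.
\end{example}

\section{Enough flats}

Now let $\V$ be any base. We first represent it over a ring with several objects, with no finiteness
conditions, and then apply Theorem \ref{Proj} to matrices of abelian groups.

Let $\PP$ be the category of pro-objects of $\V$. We use the following standard facts
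(see \cite[Chapters 6, 8 and 9]{KS06}). The functor $W\mapsto\PP(W,-)$ identifies $\PP^{op}$ with the category of left exact functors
$\V\to\Ab$, which is a Grothendieck category. So $\PP$ has enough projectives, and its products and cofiltered
limits are exact. The inclusion of $\V$ is exact, and each short exact sequence of $\PP$ is a cofiltered limit
of short exact sequences of $\V$. The tensor product extends termwise to $\PP$. In each variable it is right exact and preserves
cofiltered limits, hence products.

\begin{lemma}\label{Flat}
If $\PP(W,-)$ is exact on $\V$, then $(-)\otimes W$ is exact on $\PP$.
\end{lemma}

\begin{proof}
It suffices to consider a monomorphism $Y'\to Y$ of $\V$. Write $W=\lim W_\alpha$, and let $K_\alpha$ be the kernel of
$Y'\otimes W_\alpha\to Y\otimes W_\alpha$. Choose an epimorphism $P\to W_\alpha$ with $P$ left flat. The projection $W\to W_\alpha$ lifts
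to $P$, so some transition map $W_\beta\to W_\alpha$ factors through $P$. Then $K_\beta\to K_\alpha$ is zero. Hence the pro-object
$(K_\alpha)$ is zero.
\end{proof}

The next construction uses the functors $\Hom(W,X\otimes W')$ of \cite{Hai02}. We apply them to comodules,
and it is this which captures the homs.

\begin{proposition}\label{Plus}
An exact, strong graded category $\C$ embeds in an exact, strong graded category $\C^+$ with the following properties,
for $j$ and $k$ in $\C$.
\begin{itemize}
\item[(1)] An element $h\in\C_{jk}(X\obslash Z)$ is determined by the map $(-)\ap h$ on $\C^+_{-j}(X)$.
\item[(2)] Every left linear map $\C^+_{-j}(X)\to\C^+_{-k}(Z)$ agrees with some $(-)\ap h$ on the rows belonging to $\C$.
\item[(3)] Every central family of $\C^+$ agrees on $\C$ with some $(y1_i)$.
\item[(4)] An arrow $y\colon I\to Y$ is determined by the family $(y1_i)$ in $\C^+$.
\end{itemize}
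\end{proposition}

\begin{proof}
Let $J=\Ob\C$ and write $\C_{ij}=\PP(C_{ij},-)$. The products and units correspond to coassociative and counital maps
$\delta\colon C_{ik}\to C_{ij}\otimes C_{jk}$ and $\epsilon\colon C_{ii}\to I$. So
$$
(W_j)_j\longmapsto\Bigl(\prod_jW_j\otimes C_{jk}\Bigr)_k
$$
is a comonad on $\PP^J$. It preserves products, and it is exact by Lemma \ref{Flat}. Let ${\bf M}$ be its category of
coalgebras, which we call comodules. Then ${\bf M}^{op}$ is the category of algebras for an exact, cocontinuous monad on a
Grothendieck category, so it is Grothendieck. Thus ${\bf M}$ is abelian with enough projectives. The forgetful
functor is exact, and it preserves projectives because its right adjoint is exact.

$\V$ acts on ${\bf M}$ by $(X\otimes W)_j=X\otimes W_j$. Put $C_k=(C_{kl})_l$. Then $Z\otimes C_k$ is the cofree comodule
on $Z$ placed at $k$, so
\begin{equation}\label{Cofree}
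{\bf M}(X\otimes C_j,Z\otimes C_k)\cong\PP(X\otimes C_{jk},Z)\cong\C_{jk}(X\obslash Z).
\end{equation}
Taking $X=I$, an element $v\in\C_{jk}(Z)$ corresponds to $\bar v=(v\otimes1)\delta\colon C_j\to Z\otimes C_k$.
If $u$ has degree $X$, then $\overline{uv}=(X\otimes\bar v)\circ\bar u$, and $\overline{u\ap h}$ is $\bar u$ followed by the
map corresponding to $h$ in \eqref{Cofree}.

Let ${\bf A}={\bf M}\times\PP$, with the diagonal action of $\V$, and put
$\hat k=(C_k,\prod_lC_{kl})$. Each $\bar v$ induces $\hat v\colon\hat\jmath\to Z\otimes\hat k$. Choose a small full
subcategory ${\bf B}$ of ${\bf A}$ containing $(0,I)$ and all the $\hat k$, closed under finite sums, kernels and the action,
and in which each object is a quotient of a projective of ${\bf A}$ lying in ${\bf B}$. Let ${\bf W}$ consist
of the projectives of ${\bf A}$ lying in ${\bf B}$. Every object of ${\bf B}$ has a presentation by objects of ${\bf W}$, so
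\begin{equation}\label{Yon}
B\mapsto{\bf A}(-,B)|_{\bf W}\quad\mbox{is full and faithful on }{\bf B}.
\end{equation}

Form $\C^+$ by adjoining the objects of ${\bf W}$ to $\C$, with
$$
\C^+_{WW'}(X)={\bf A}(W,X\otimes W'),\qquad\C^+_{Wk}(X)={\bf A}(W,X\otimes\hat k),\qquad\C^+_{kW}=0.
$$
Put $\hat W=W$, and $\hat v=v$ for the new elements. The product of a new element $u$ of degree $X$ with $v$ is
$(X\otimes\hat v)\circ u$. The new functors are exact, by Lemma \ref{Flat} and the projectivity of $W$.

We check that $\C^+$ is strong. Nothing changes in the old rows, since $\C^+_{kW}=0$. For a new row $W$ and any
column $k$, choose a presentation $W_1\to W_0\to Y\otimes\hat k\to0$. The tensor product of $\C^+_{W-}(X)$
and $\C^+_{-k}(Y)$, taken over ${\bf W}$ alone, is
$$
{\rm coker}\bigl({\bf A}(W,X\otimes W_1)\to{\bf A}(W,X\otimes W_0)\bigr)={\bf A}(W,X\otimes Y\otimes\hat k).
$$
So it is enough to see that it maps onto the tensor product over all of $\C^+(I)$. For $j$ in $\C$, choose an
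epimorphism $g\colon W'\to\hat\jmath$ with $W'$ in ${\bf W}$. Any $u\in\C^+_{Wj}(X)$ is of the form $u'g$, and
$u\otimes v=u'\otimes gv$, as required.

Property (1) follows from \eqref{Yon} and \eqref{Cofree}.

For (2), let $\phi$ be left linear. By \eqref{Yon} it is given on ${\bf W}$ by a morphism
$\theta\colon X\otimes\hat\jmath\to Z\otimes\hat k$. Let $h$ correspond to the first component of $\theta$ under \eqref{Cofree}.
Take $u\in\C_{ij}(X)$ and an epimorphism $g\colon W\to\hat\imath$. The equation $g\phi(u)=\phi(gu)$ says that
$\widehat{\phi(u)}\circ g=\theta\circ\hat u\circ g$. Cancelling $g$ and taking first components gives $\phi(u)=u\ap h$.

For (3), let $z$ be central of degree $Y$. The map ${\bf A}(W,(0,I))\to{\bf A}(W,(0,Y))$ which sends $w$ to $(Y\otimes w)\circ z_W$
is natural in $W$. By \eqref{Yon} it is composition with some $y\colon I\to Y$. Let $e\colon\hat k\to(0,I)$ be the projection to
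$C_{kk}$ followed by $\epsilon$, and let $g\colon W\to\hat k$ be an epimorphism. Since $gz_k=z_Wg$,
$$
(Y\otimes e)\circ\hat z_k\circ g=(Y\otimes(e\circ g))\circ z_W=y\circ e\circ g.
$$
Cancelling $g$ and the projection leaves $z_k=y\circ\epsilon$, which is $y1_k$.

For (4), take an epimorphism $w\colon W\to(0,I)$. Then $(Y\otimes w)\circ(y1_W)=y\circ w$, and this determines $y$.
\end{proof}

\begin{theorem}\label{Main}
Every base $\V$ has a coherent representation. That is, it has a full, faithful, exact, strong monoidal functor,
preserving both internal homs, into the bimodules over a coherent ring which are finitely presented on each side.
\end{theorem}

\begin{proof}
Starting with the empty graded category, apply Proposition \ref{Plus} and its mirror image alternately. Let $\C$
be the union of the resulting chain $\C^0\subset\C^1\subset\cdots$. It is exact and strong, and it has trivial centre by (3) and (4).

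Let $j$ and $k$ be in $\C^n$, and let $\phi\colon\C_{-j}(X)\to\C_{-k}(Z)$ be left linear. By (2), for each $m\geq n+2$
there is an $h_m$ such that $\phi$ agrees with $(-)\ap h_m$ on the rows of $\C^m$. By (1), $h_m$ is determined by the
rows of $\C^{n+2}$. So the $h_m$ are all equal, and $\phi=(-)\ap h$ for a unique $h$. With the mirror argument, this shows that $\C$ is closed.

Let ${\bf U}$ be the projective base of $J\times J$ matrices in Example \ref{Examples}, where $J=\Ob\C$ and $\lambda$
is large enough. Then $R=\C(I)$ is a monoid in ${\bf U}$, and the tensors and homs over $R$ in $\Mod{\bf U}$ are those of Section 2.
By Lemma \ref{Full}, $X\mapsto\C(X)$ is a full and faithful functor into $R$-$R$ bimodules, and we have just seen that it is exact and
preserves $\otimes$ and both homs. Follow it by the functor $F\colon\Mod{\bf U}\to\Ring$ given by Theorem \ref{Proj} and
Proposition \ref{ModF}. The result is a coherent representation over $FR$.
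\end{proof}

By Proposition \ref{ModF}, $\Mod\V$ therefore embeds in $\Ring$ for every base $\V$. Here is a version for abstract
double categories. The initial object and the faithful restrictions are as in \cite{ADG26}, but neither cocompleteness nor a
projective generator is required.

\begin{theorem}\label{Double}
Let ${\mathbb A}$ be a small closed double category with companions and conjoints, whose categories of vertical arrows
${\mathbb A}(A,B)$ are abelian and whose restriction functors are faithful. Suppose that it has an object $O$, initial
for horizontal arrows, such that ${\mathbb A}(O,O)$ is a base. Then there is a pseudo double functor ${\mathbb A}\to\Ring$
which is bijective on cells and retrocells with any given boundary, exact on each ${\mathbb A}(A,B)$, and preserves both homs.
Its values are coherent rings and bimodules finitely presented on each side.
\end{theorem}

\begin{proof}
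The reduction to $\V={\mathbb A}(O,O)$ is a familiar monadicity argument (compare \cite{Woo85}). Let
$u_A\colon O\to A$ be the unique horizontal arrow, and consider the restriction functor
$$
G\colon{\mathbb A}(A,B)\to\V,\qquad Gv=u_B^*\bullet v\bullet u_{A*}.
$$
It has the left adjoint $X\mapsto u_{B*}\bullet X\bullet u_A^*$, and a right adjoint because ${\mathbb A}$ is closed. Being exact
and faithful, it is monadic. Write $GA$ for the monoid $u_A^*\bullet u_{A*}$. The monad is $GB\otimes(-)\otimes GA$, so
$G$ is an equivalence onto the $GB$-$GA$ bimodules.

The counit of $u_{B*}\dashv u_B^*$ induces $Gw\otimes_{GB}Gv\to G(w\bullet v)$. This is invertible when $v$ is
free on $X$, both sides being $Gw\otimes X\otimes GA$. By right exactness it is always invertible.

For horizontal $f\colon A\to A'$ we have $fu_A=u_{A'}$. So, by the universal property of restriction, any cell $v\to v'$ induces
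an arrow $Gv\to Gv'$, compatibly with both compositions. In particular $f$ induces a homomorphism $GA\to GA'$. Cells
over $f$ and $g$ correspond to globular cells $v\to g^*\bullet v'\bullet f_*$, and $G(g^*\bullet v'\bullet f_*)$ is $Gv'$ with
scalars restricted along $Gf$ and $Gg$. Thus $G\colon{\mathbb A}\to\Mod\V$ is a pseudo double functor which is bijective on cells,
hence on retrocells. It preserves homs because it is an equivalence on each ${\mathbb A}(A,B)$.
Now apply Theorem \ref{Main} and Proposition \ref{ModF}.
\end{proof}

\section{Completeness}

We can now answer the questions of the introduction, once we have said what is meant by a law.

Take finitely many variables for rings, for homomorphisms between them, and for bimodules over them.
\emph{Terms} are formed from the bimodule variables, the zero and identity bimodules, and companions and conjoints, by means of
$$
\oplus,\quad\otimes,\quad\obslash,\quad\oslash,\quad\Tor_n,\quad\Ext^n\ \mbox{(left or right)},
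$$
whenever the rings match. \emph{Maps} between terms are formed from map variables and the structural maps of these
operations, by addition, composition and the functors $\oplus$, $\otimes$, $\obslash$, $\oslash$. The structural maps are
the identities and zeros, the injections and projections, the associativity and unit isomorphisms, the comparisons for
composites of companions, and the units and counits of the hom adjunctions and of $f_*\dashv f^*$.

\begin{definition}
A \emph{formula} is built from equations between parallel composites of homomorphisms, equations between parallel maps, and
assertions that a pair of maps is exact, using the Boolean connectives and both quantifiers on map variables.
A \emph{law} asserts that a formula holds for all values of its free variables.
\end{definition}

So rings, homomorphisms and bimodules are quantified universally, while cells and retrocells, which are maps between terms,
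may be quantified in any way. A formula can say that two terms are isomorphic, that a sequence splits, that a given $\Ext^n$
vanishes, or that a bimodule is reflexive, invertible, or finitely generated projective on one side.

A law can be interpreted in $\Mod\V$ for any projective base $\V$. If it does not mention $\Tor$ or $\Ext$, it can be
interpreted for any base.

Projective bases are the models of a finite first-order theory ${\sf B}$. It has a sort for objects and one for arrows,
and its axioms are those of an abelian category and of a closed monoidal category, together with the conditions on
projectives. The monoids and bimodules in $\V$, and the operations on them, are described by finite diagrams. This is so for each
$\Tor_n$ and $\Ext^n$ as well, since only finitely many terms of the resolutions in Section 6 are involved. So from a law
$\sigma$ we can effectively write down a first-order sentence $\sigma'$ which holds in $\V$ exactly when
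$\sigma$ holds in $\Mod\V$.

\begin{theorem}\label{Complete}
For a law $\sigma$ the following are equivalent.
\begin{itemize}
\item[(1)] $\sigma$ holds in $\Ring$.
\item[(2)] $\sigma$ holds for countable coherent rings and bimodules finitely presented on each side.
\item[(3)] $\sigma$ holds in $\Mod\V$ for every projective base $\V$.
\item[(4)] $\sigma'$ is provable from ${\sf B}$.
\end{itemize}
If $\sigma$ does not mention $\Tor$ or $\Ext$, they are also equivalent to
\begin{itemize}
\item[(5)] $\sigma$ holds in $\Mod\V$ for every base $\V$.
\end{itemize}
\end{theorem}

\begin{proof}
That (1) implies (2) is trivial. The equivalence of (3) and (4) is G\"odel's completeness theorem. A counterexample in $\Ring$
lies in some $\Mod\Ab_\lambda$, so (3) implies (1).

Suppose (3) fails. By the L\"owenheim--Skolem theorem it fails for a countable projective base $\V$.
Let $F$ be as in Theorem \ref{Proj}, with $\Lambda$ countable. By Proposition \ref{ModF} and Theorem \ref{Derived},
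$F$ preserves the value of every term up to isomorphism, and these isomorphisms can be chosen, by induction on terms,
to respect the structural maps. Moreover $F$ is bijective on the maps between any two terms, and it preserves and
reflects equations and exactness. By induction it preserves and reflects every formula. So it takes the
counterexample to one of the kind described in (2). Thus (2) implies (3).

The same induction, applied to the representation of Theorem \ref{Main}, shows that (1) implies (5). Clearly (5) implies (3).
\end{proof}

The implication from (1) to (5) lets one chase elements through tensor products and homs. A law in these operations which has been
proved for bimodules over arbitrary rings, by any means, holds for sheaves. The proof must allow noncommutative rings, since
a representation need not respect a symmetry.

\begin{corollary}
The set of laws which hold in $\Ring$ is recursively enumerable. It is the same in any two models of ZFC with
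the same natural numbers.
\end{corollary}

\begin{proof}
Theorem \ref{Complete} was proved in ZFC, and (4) asserts the existence of a finite proof.
\end{proof}

One cannot ask for a decision procedure. Given a finite presentation of a group and a word $w$, there is a law
saying that any automorphisms of a bimodule which satisfy the relations also satisfy $w=1$. It holds exactly
when $w=1$ in the group, as the regular representation shows. Nor can one fix the rings. Whitehead's implication is a law with
its rings set equal to $\Z$, and its truth can be changed by forcing \cite{She74}. Completeness is thus a property of the
double category $\Ring$ which the category of bimodules over a single ring need not have.

\end{document}
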